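\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bL}{\mathbf\Lambda}
\newcommand{\bTh}{\mathbf\Theta}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\pen}{\operatorname{pen}}

\begin{document}
\title[A Short Proof for Time Series Completion]{A Short Proof of the Risk Bound for High Dimensional Time Series Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

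\begin{abstract}
Alquier, Marie and Rosier proved that low-rank least squares recovers the trend of a partially observed multivariate time series at the rate known for independent data, provided the noise is $\phi$-mixing. We give a short proof of their risk bound, with a smaller constant. Conditionally on the noise process, the temporal dependence enters through a single linear form, which Hoeffding's lemma controls. Rounding the two matrix factors at random then reduces the problem to a finite grid, with an error that does not involve the noise. Neither Samson's inequality nor a covering estimate for low-rank matrices is needed. The oracle inequality for rank selection follows in a few more lines.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Matrix completion from independent noisy observations is well understood. For a bounded $d\times T$ matrix of rank $k$ and a sample of size $n$, the minimax rate is $k(d+T)/n$ up to a logarithm, see~\cite{KLT11}. When the rows of the matrix are time series, the observations are no longer independent, but the trend may have more structure. It may be periodic or smooth, and so be described by $\tau\leqslant T$ coefficients per row, see~\cite{AM19}. The main theorem of Alquier, Marie and Rosier~\cite[Theorem 3.4]{AMR22} takes both features into account. It states that, under bounded $\phi$-mixing noise, the least-squares estimator satisfies an oracle inequality with remainder of order $k(d+\tau)\log(n)/n$.

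The only proof of this theorem that we know is the original one, which builds on~\cite{MA15,ALW13}. It splits the centered empirical excess risk into four sums. Three are handled by Bernstein's inequality, and the fourth by Samson's inequality~\cite{Sam00}, which rests on transportation of measure. Deviation bounds in both directions are then made uniform over a net, assembled from the Cand\`es--Plan coverings~\cite{CP11} of spheres of low-rank matrices. The discretization error is random, and one more concentration argument is needed to bound it.

In this paper, we keep the classical scheme of an exponential moment followed by a union bound (see e.g.~\cite{Bar91,Mas07}), and we remove most of the rest. Two observations make this possible.
\begin{enumerate}
\item Given the noise process, the observations are i.i.d., and the difference between the losses of two matrices has a mean which is \emph{affine} in that process. One Taylor expansion therefore replaces the four sums. What remains is the Laplace transform of a linear form, and a martingale decomposition bounds it. Comparing each matrix directly with the oracle, we need deviations in one direction only.
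\item The model is \emph{bilinear} and the loss is \emph{quadratic}. If the two factors are rounded to a grid independently and without bias, their product is unbiased too, and the empirical risk increases on average by a variance in which the responses do not appear. The discretization error thus has a deterministic bound, and the size of the grid is known at once.
\end{enumerate}
Apart from the inequalities of Markov, Jensen and Cauchy--Schwarz, the only result we use without proof is Hoeffding's lemma.

The two tools have a history. The martingale argument is that of Azuma~\cite{Azu67}, applied to a decomposition in the style of Gordin and McLeish~\cite{Gor69,McL75}. Inequalities of this type for dependent sequences are due to Rio~\cite{Rio00} and to Dedecker and Prieur~\cite{DP05}, and our Lemma~\ref{lem_linear} is a simple variant of them. Random rounding goes back to~\cite{RT87} and to Maurey's sampling argument~\cite{Pis81}. It is used to build nets in~\cite{KL18,Liv18}, and Maurey's argument is used to discretize penalized least squares in~\cite{HCB08,KB16}. Our contribution is to show that these elementary tools are enough for the theorem of~\cite{AMR22}. The lower bound of that paper is a separate result, which we do not revisit.

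Section~\ref{section_setting} describes the model. The risk bound is stated and compared with the original in Section~\ref{section_risk}, and rank selection is treated in Section~\ref{section_selection}. Section~\ref{section_proofs} contains the proofs.

\medskip
\noindent
\textbf{Notations and basic definitions.} We write $\mathcal M_{d,T}(\mathbb R)$ for the space of real $d\times T$ matrices, and $\|\bA\|_\infty:=\max_{j,t}|\bA_{j,t}|$. The $\phi$-mixing coefficients of a process $(\varepsilon_t)_{t\in\mathbb Z}$ are
\[
\phi_\varepsilon(i):=\sup|\P(F\mid E)-\P(F)|,
\]
where the supremum runs over $s\in\mathbb Z$, $E\in\sigma(\varepsilon_u,\,u\leqslant s)$ with $\P(E)>0$, and $F\in\sigma(\varepsilon_u,\,u\geqslant s+i)$. Hoeffding's lemma~\cite{Hoe63} states that
\begin{equation}\label{hoeffding}
\E\,e^{G-\E G}\leqslant e^{g^2/2}\quad\text{whenever $|G|\leqslant g$ a.s., with $g$ a constant,}
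\end{equation}
and the same holds for conditional expectations. Statements of~\cite{AMR22} are numbered as in its arXiv version.

\section{Setting of the problem and notations}\label{section_setting}

The model is that of~\cite{AMR22}. For some $n\in\{1,\dots,dT\}$, one observes the pairs $(\chi_i,Y_i)$ with
\[
Y_i=\bTh^0_{\chi_i}+\varepsilon_{\chi_i}+\xi_i,\qquad i\in\{1,\dots,n\}.
\]
Here $\bTh^0\in\mathcal M_{d,T}(\mathbb R)$ is a deterministic trend and $\varepsilon$ is a centered $d\times T$ random matrix. The positions $\chi_i\in\{1,\dots,d\}\times\{1,\dots,T\}$ are i.i.d.\ with law $\Pi=(p_{j,t})$, and the errors $\xi_i$ are i.i.d.\ and centered. The matrix $\varepsilon$ and the two sequences $(\chi_i)$, $(\xi_i)$ are mutually independent.

The trend has the form $\bTh^0=\bT^0\bL$, where $\bL\in\mathcal M_{\tau,T}(\mathbb R)$ is known.\footnote{In~\cite{AMR22}, $\bL$ may be complex, but the least-squares criterion is only defined on real matrices. Replacing $\bL$ by its real part leaves the real products $\bT\bL$ unchanged and preserves~\eqref{structure}.} There are constants $\fm_0>0$ and $\fm_{\bL}(\tau)\geqslant1$ such that
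\begin{equation}\label{structure}
\|\bT^0\|_\infty\leqslant\frac{\fm_0}{\fm_{\bL}(\tau)}
\quad\text{and}\quad
\|\bT\bL\|_\infty\leqslant\fm_{\bL}(\tau)\|\bT\|_\infty
\quad\text{for all }\bT\in\mathcal M_{d,\tau}(\mathbb R).
\end{equation}
Given $k\geqslant1$, put $\rho:=(\fm_0/(k\fm_{\bL}(\tau)))^{1/2}$, and let $\mathcal S_{k,\tau}$ be any nonempty subset of
\[
\mathcal M_{d,k,\tau}:=\{\bU\bV\ ;\ \bU\in[-\rho,\rho]^{d\times k},\ \bV\in[-\rho,\rho]^{k\times\tau}\}.
\]
By~\eqref{structure}, the entries of $\bTh^0$ and of all matrices in $\mathcal M_{d,k,\tau}\bL$ lie in $[-\fm_0,\fm_0]$. The estimator is $\widehat\bTh_{k,\tau}:=\widehat\bT_{k,\tau}\bL$, where
\[
\widehat\bT_{k,\tau}\in\arg\min_{\bT\in\mathcal S_{k,\tau}}r_n(\bT\bL)
\quad\text{and}\quad
r_n(\bA):=\frac1n\sum_{i=1}^n(Y_i-\bA_{\chi_i})^2.
\]
Errors are measured with the scalar product $\langle\bA,\bB\rangle_\Pi:=\sum_{j,t}p_{j,t}\bA_{j,t}\bB_{j,t}$, denoted $\langle\cdot,\cdot\rangle_{\mathcal F,\Pi}$ in~\cite{AMR22}. We abbreviate
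\[
L(\bA):=\|\bA-\bTh^0\|_\Pi^2.
\]

\section{Risk bound on \texorpdfstring{$\widehat\bTh_{k,\tau}$}{the estimator}}\label{section_risk}

We work under the three assumptions of~\cite{AMR22}.

\begin{assumption}\label{ass_mixing}
The rows of $\varepsilon$ are independent copies of $(\varepsilon_1,\dots,\varepsilon_T)$, for a process $(\varepsilon_t)_{t\in\mathbb Z}$. We set $\Phi_\varepsilon:=1+\sum_{i=1}^n\phi_\varepsilon(i)^{1/2}$.
\end{assumption}

\begin{assumption}\label{ass_moments}
For some constants $\fm_\varepsilon,\fv_\xi,\fc_\xi>0$, we have $\|\varepsilon\|_\infty\leqslant\fm_\varepsilon$ a.s., and $\E|\xi_1|^q\leqslant\fv_\xi\fc_\xi^{q-2}q!/2$ for all integers $q\geqslant2$.
\end{assumption}

\begin{assumption}\label{ass_sampling}
For some constant $\fc_\Pi$, we have $p_{j,t}\leqslant\fc_\Pi/(dT)$ for all $(j,t)$.
\end{assumption}

\noindent
Necessarily $\fc_\Pi\geqslant1$. Define
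\[
b:=2\fm_0+\fm_\varepsilon,\qquad v:=b^2+\fv_\xi,\qquad c:=2(b+\fc_\xi),\qquad\Gamma:=2\fm_\varepsilon\Phi_\varepsilon,
\]
and
\[
K:=8\fm_0c+32v+8\fc_\Pi\Gamma^2.
\]

\begin{theorem}\label{thm_main}
Let Assumptions~\ref{ass_mixing}, \ref{ass_moments} and~\ref{ass_sampling} hold. For every $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
\|\widehat\bTh_{k,\tau}-\bTh^0\|_\Pi^2\leqslant
3\inf_{\bT\in\mathcal S_{k,\tau}}\|(\bT-\bT^0)\bL\|_\Pi^2
+2K\left[k(d+\tau)\frac{\log(n)}{n}+\frac1n\log\left(\frac2\alpha\right)\right].
\]
\end{theorem}

\noindent
\textbf{Remarks:}
\begin{enumerate}
\item Applied with $\alpha/2$, this gives Theorem 3.4 of~\cite{AMR22}, without its condition $n\geqslant\max(d,\tau)$. To compare the constants, put
\[
\mu:=\max\{\fm_0^2,\ \fm_\varepsilon^2,\ \fv_\xi,\ \fm_0\fc_\xi,\ \fm_\varepsilon^2\Phi_\varepsilon^2\fc_\Pi/2\}.
\]
Then $K\leqslant(64+320+64)\mu=448\mu$. So our constant $2K$ is at most $896\mu$, whereas the explicit constant of~\cite{AMR22} is at least $2560\mu$. Ours also does not involve $\|\bL\|_\infty$.
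\item The mixing coefficients serve only to prove Inequality~\eqref{gamma} below. The theorem therefore holds for any bounded centered noise with independent rows, if $\Gamma$ is a number for which each row satisfies~\eqref{gamma}. For instance, let $\varepsilon_t=\sum_{\ell\geqslant0}2^{-\ell}\eta_{t-\ell}$, where the $\eta_t$ are independent uniform signs. This autoregression is not even strongly mixing (see~\cite{And84}), but $\gamma_i\leqslant2^{1-i}$, so $\Gamma=4$ works.
\item The sum defining $\Phi_\varepsilon$ stops at $n$, as printed in~\cite{AMR22}. One may equally let it run to $T$ or to infinity: \eqref{gamma} remains true, because $\gamma_i=0$ for $i\geqslant T$.
\end{enumerate}

\section{Model selection}\label{section_selection}

When the rank is unknown, fix $k^*\geqslant1$ and $C>0$, and put $\pen(k):=Ck(d+\tau)\log(n)/n$. Let $\widehat k$ minimize $r_n(\widehat\bTh_{k,\tau})+\pen(k)$ over $\{1,\dots,k^*\}$, and let $\widehat\bTh:=\widehat\bTh_{\widehat k,\tau}$.

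\begin{theorem}\label{thm_selection}
Let Assumptions~\ref{ass_mixing}, \ref{ass_moments} and~\ref{ass_sampling} hold, and let $C\geqslant K$. For every $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
\|\widehat\bTh-\bTh^0\|_\Pi^2\leqslant
\min_{k\leqslant k^*}\left\{3\inf_{\bT\in\mathcal S_{k,\tau}}\|(\bT-\bT^0)\bL\|_\Pi^2+2\pen(k)\right\}
+\frac{2K}{n}\log\left(\frac{2k^*}{\alpha}\right).
\]
\end{theorem}

\noindent
The penalty of~\cite{AMR22} corresponds to $C=512\mu\geqslant K$. So Theorem 4.1 of that paper follows as well, with the factor $3$ in place of $12$ in front of the bias.

\section{Proofs}\label{section_proofs}

Both theorems are trivial for $n=1$, since the left-hand sides are at most $4\fm_0^2\leqslant2K\log2$. Assume from now on that $n\geqslant2$. Fix a deterministic $\bB\in\mathcal M_{d,T}(\mathbb R)$ with $\|\bB\|_\infty\leqslant\fm_0$, which will be the oracle, and put
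\[
Z(\bA):=\tfrac12L(\bA)-\tfrac32L(\bB)+r_n(\bB)-r_n(\bA).
\]
We bound $Z$ first at one point, and then on the whole model.

\subsection{Exponential inequality}

The following lemma is the only place where the temporal dependence matters.

\begin{lemma}\label{lem_linear}
For every deterministic $a\in\mathcal M_{d,T}(\mathbb R)$,
\[
\log\E\exp\Big(\sum_{j,t}a_{j,t}\varepsilon_{j,t}\Big)\leqslant
\frac{\Gamma^2}{2}\sum_{j,t}a_{j,t}^2+\frac\Gamma n\sum_{j,t}|a_{j,t}|.
\]
\end{lemma}

\begin{proof}
The rows being independent, it suffices to treat one of them, and we drop the index $j$. Let $\E_s$ be the conditional expectation given $\varepsilon_1,\dots,\varepsilon_s$, with $\E_s=\E$ for $s\leqslant0$. Put $\gamma_i:=\max_{1\leqslant t\leqslant T}\|\E_{t-i}\varepsilon_t\|_{L^\infty}$. If $i\geqslant1$ and $E\in\sigma(\varepsilon_1,\dots,\varepsilon_{t-i})$ has positive probability, then
\[
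|\E(\varepsilon_t\mid E)|=\Big|\int_{-\fm_\varepsilon}^{\fm_\varepsilon}\big[\P(\varepsilon_t>u\mid E)-\P(\varepsilon_t>u)\big]du\Big|\leqslant2\fm_\varepsilon\phi_\varepsilon(i).
\]
Hence $\gamma_i\leqslant2\fm_\varepsilon\phi_\varepsilon(i)^{1/2}$ for $i\geqslant1$. As $\gamma_0\leqslant\fm_\varepsilon$, we get
\begin{equation}\label{gamma}
\gamma_0+\dots+\gamma_{n-1}\leqslant\Gamma.
\end{equation}
The sequence $(\gamma_i)$ is nonincreasing by the tower property, so $\gamma_n\leqslant\Gamma/n$.

Set $a_t=0$ for $t>T$, and $G_s:=\sum_{i=0}^{n-1}a_{s+i}\,\E_s\varepsilon_{s+i}$. By telescoping,
\[
\sum_{t=1}^Ta_t\varepsilon_t=\sum_{s=1}^T(G_s-\E_{s-1}G_s)+\sum_{t=1}^Ta_t\,\E_{t-n}\varepsilon_t.
\]
The last sum is at most $(\Gamma/n)\sum_t|a_t|$. Next, $G_s$ is a function of $\varepsilon_1,\dots,\varepsilon_s$, bounded in absolute value by $g_s:=\sum_{i<n}\gamma_i|a_{s+i}|$. Applying~\eqref{hoeffding} conditionally for $s=T,\dots,1$ gives
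\[
\log\E\exp\Big(\sum_s(G_s-\E_{s-1}G_s)\Big)\leqslant\frac12\sum_sg_s^2
\leqslant\frac\Gamma2\sum_s\sum_{i<n}\gamma_ia_{s+i}^2\leqslant\frac{\Gamma^2}2\sum_ta_t^2,
\]
where the second inequality is Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{prop_point}
If $\bA$ is deterministic and $\|\bA\|_\infty\leqslant\fm_0$, then
\[
\E\exp(nZ(\bA)/K)\leqslant\exp(4\fm_0\Gamma/K).
\]
\end{proposition}

\begin{proof}
Put $\lambda:=1/K$, $\bH:=\bA-\bB$ and
\[
\Delta_i:=(Y_i-\bB_{\chi_i})^2-(Y_i-\bA_{\chi_i})^2=\bH_{\chi_i}(2Y_i-\bA_{\chi_i}-\bB_{\chi_i}).
\]
Given $\varepsilon$, the $\Delta_i$ are i.i.d.\ with mean $L(\bB)-L(\bA)+2\langle\bH,\varepsilon\rangle_\Pi$. Moreover, $|\Delta_1|\leqslant2|\bH_{\chi_1}|(b+|\xi_1|)$ and $\|\bH\|_\infty\leqslant2\fm_0$. For $q\geqslant2$, we have $\E(b+|\xi_1|)^q\leqslant2^{q-1}(b^q+\E|\xi_1|^q)\leqslant q!\,vc^{q-2}$, and so
\[
\E(|\Delta_1|^q\mid\varepsilon)\leqslant4v\,q!\,(4\fm_0c)^{q-2}\|\bH\|_\Pi^2.
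\]
Since $4\fm_0c\lambda\leqslant1/2$, expanding the exponential and using $1+x\leqslant e^x$ yields
\[
\E(e^{\lambda\Delta_1}\mid\varepsilon)\leqslant
\exp\Big(\lambda\big[L(\bB)-L(\bA)+2\langle\bH,\varepsilon\rangle_\Pi\big]+8v\lambda^2\|\bH\|_\Pi^2\Big).
\]
Raise this to the power $n$, and integrate in $\varepsilon$ by Lemma~\ref{lem_linear} with $a_{j,t}=2n\lambda p_{j,t}\bH_{j,t}$. Here $\sum|a_{j,t}|\leqslant4n\lambda\fm_0$. Also $np_{j,t}\leqslant\fc_\Pi$ because $n\leqslant dT$, so $\sum a_{j,t}^2\leqslant4n\lambda^2\fc_\Pi\|\bH\|_\Pi^2$. We obtain
\[
\log\E\,e^{n\lambda(r_n(\bB)-r_n(\bA))}\leqslant
n\lambda\Big[L(\bB)-L(\bA)+\lambda(8v+2\fc_\Pi\Gamma^2)\|\bH\|_\Pi^2\Big]+4\lambda\fm_0\Gamma.
\]
Finally, $\lambda(8v+2\fc_\Pi\Gamma^2)\leqslant1/4$ and $\|\bH\|_\Pi^2\leqslant2L(\bA)+2L(\bB)$. The bracket is thus at most $\frac32L(\bB)-\frac12L(\bA)$, which is the claim.
\end{proof}

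\subsection{A uniform bound by random rounding}

\begin{proposition}\label{prop_uniform}
For $k\geqslant1$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
\sup_{\bA\in\mathcal M_{d,k,\tau}\bL}Z(\bA)\leqslant\frac Kn\left[k(d+\tau)\log(n)+\log\left(\frac2\alpha\right)\right].
\]
\end{proposition}

\begin{proof}
Take $n$ equally spaced points from $-\rho$ to $\rho$, with step $h=2\rho/(n-1)$. Let $\mathcal G\subset\mathcal M_{d,k,\tau}\bL$ be the set of products $\bU\bV\bL$ such that all the entries of $\bU$ and $\bV$ are among these points. Then $|\mathcal G|\leqslant n^{k(d+\tau)}$. By Proposition~\ref{prop_point}, Markov's inequality and a union bound, with probability at least $1-\alpha$,
\begin{equation}\label{grid}
\max_{\mathcal G}Z\leqslant\frac Kn\left[k(d+\tau)\log(n)+\log\left(\frac1\alpha\right)\right]+\frac{4\fm_0\Gamma}{n}.
\end{equation}

Now fix the data, and let $\bA=\bU\bV\bL$ with $\|\bU\|_\infty,\|\bV\|_\infty\leqslant\rho$. Move each entry of $\bU$ and $\bV$, independently, to one of the two grid points around it, with the probabilities that preserve its mean. Call $\bU',\bV'$ the results, and $\E'$ the expectation over this rounding. Then $\bA':=\bU'\bV'\bL$ belongs to $\mathcal G$. By independence and by~\eqref{structure},
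\[
\E'\bA'=\bA\quad\text{and}\quad
\|\bA'-\bA\|_\infty\leqslant\fm_{\bL}(\tau)\cdot2k\rho h=\frac{4\fm_0}{n-1}.
\]
Hence $\E'L(\bA')\geqslant L(\bA)$ by convexity. Since the cross terms have mean zero and $n\leqslant2(n-1)^2$, we also have
\[
\E'r_n(\bA')=r_n(\bA)+\frac1n\sum_{i=1}^n\E'(\bA'_{\chi_i}-\bA_{\chi_i})^2\leqslant r_n(\bA)+\frac{32\fm_0^2}{n}.
\]
Therefore, whatever the data,
\[
Z(\bA)\leqslant\E'Z(\bA')+\frac{32\fm_0^2}{n}\leqslant\max_{\mathcal G}Z+\frac{32\fm_0^2}{n}.
\]
Together with~\eqref{grid}, this proves the claim, because $K\geqslant128\fm_0^2+8\Gamma^2$ gives $32\fm_0^2+4\fm_0\Gamma\leqslant34\fm_0^2+2\Gamma^2\leqslant K\log2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

Let $\bB$ minimize $L$ over the closure of $\mathcal S_{k,\tau}\bL$, which is compact. By the definition of the estimator and the continuity of $r_n$, we have $r_n(\widehat\bTh_{k,\tau})\leqslant r_n(\bB)$. So
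\[
L(\widehat\bTh_{k,\tau})\leqslant3L(\bB)+2Z(\widehat\bTh_{k,\tau}),
\]
and Proposition~\ref{prop_uniform} concludes.\qed

\subsection{Proof of Theorem~\ref{thm_selection}}

Let $k_0$ achieve the minimum in the statement, and let $\bB$ minimize $L$ over the closure of $\mathcal S_{k_0,\tau}\bL$. Apply Proposition~\ref{prop_uniform} at level $\alpha/k^*$ to each $k\leqslant k^*$. As $C\geqslant K$, with probability at least $1-\alpha$,
\[
Z(\widehat\bTh)\leqslant\pen(\widehat k)+\frac Kn\log\left(\frac{2k^*}{\alpha}\right).
\]
Adding the inequality $r_n(\widehat\bTh)+\pen(\widehat k)\leqslant r_n(\bB)+\pen(k_0)$, which follows from the definition of $\widehat\bTh$, we get
\[
\tfrac12L(\widehat\bTh)-\tfrac32L(\bB)\leqslant\pen(k_0)+\frac Kn\log\left(\frac{2k^*}{\alpha}\right).
\]
This is the announced bound.\qed

\end{document}
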